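\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Fl{\operatorname{Fl}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\im{\operatorname{im}}
\newcommand\coker{\operatorname{coker}}
\newcommand\codim{\operatorname{codim}}
\newcommand\me{\mathcal{E}}
\newcommand\mf{\mathcal{F}}
\newcommand\mg{\mathcal{G}}
\newcommand\mi{\mathcal{I}}
\newcommand\mk{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A short proof of Geometric Horn]{A short proof of the geometric Horn theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

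\begin{abstract}
We give a short proof of Belkale's recursive criterion for a product of Schubert classes on a Grassmannian to be nonzero. The parameter spaces and dimension counts of the earlier geometric proofs are replaced by two observations in linear algebra. Beyond the basic facts of Schubert calculus, only Kleiman's transversality theorem is quoted.
\end{abstract}

\maketitle

\section*{Introduction}

Horn's conjecture \cite{Horn} on the eigenvalues of sums of Hermitian matrices was settled by Klyachko \cite{Klyachko} and Knutson--Tao \cite{KT}; see \cite{survey} for the history. Their work shows that the nonvanishing of Schubert intersection numbers obeys a recursion. Answering a question of Fulton, Belkale \cite{Belkale} proved this recursion geometrically and extended it to products of any degree. The purpose of this paper is to give a simpler proof of his theorem.

Let $I=\{i_1<\dots<i_r\}$ be a subset of $[n]=\{1,\dots,n\}$, and let $E_\bullet$ be a complete flag on an $n$-dimensional vector space $W$. The Schubert variety
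$$\Omega_I(E_\bullet)=\{V\in\Gr(r,W)\mid \dim(V\cap E_{i_a})\geq a \text{ for } a=1,\dots,r\}$$
has codimension $\sum_a(n-r+a-i_a)$. Write $\omega_I\in H^*(\Gr(r,n))$ for its class.

\begin{theorem}[Belkale]\label{main}
Let $\mi=(I^1,\dots,I^s)$ be an $s$-tuple of $r$-element subsets of $[n]$, with $I^j=\{i^j_1<\dots<i^j_r\}$. For $0<d\leq r$ and an $s$-tuple $\mk=(K^1,\dots,K^s)$ of $d$-element subsets of $[r]$, consider the inequality
\begin{equation}\tag{$\dagger^{\mi}_{\mk}$}
\sum_{j=1}^s\sum_{a\in K^j}(n-r+a-i^j_a)-d(n-r)\leq 0.
\end{equation}
The following are equivalent.
\begin{enumerate}
\item[(A)] $\prod_j\omega_{I^j}\neq0$ in $H^*(\Gr(r,n))$.
\item[(B)] $(\dagger^{\mi}_{\mk})$ holds for all $0<d\leq r$ and all $\mk$ such that $\prod_j\omega_{K^j}\neq 0$ in $H^*(\Gr(d,r))$.
\item[(C)] $(\dagger^{\mi}_{\mk})$ holds for all $0<d\leq r$ and all $\mk$ such that $\prod_j\omega_{K^j}$ is the class of a point in $H^*(\Gr(d,r))$.
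\end{enumerate}
\end{theorem}

Three lines of proof for results of this kind are relevant here. The combinatorial one goes through the Littlewood--Richardson rule and honeycombs or hives \cite{KT,Buch,KTW,MPW}. The quiver proofs \cite{DW,CBG,BaVW} rest on Schofield's theory of general representations \cite{Schofield}. Belkale's geometric proof was reworked by Purbhoo \cite{Purbhoo}. It was then shortened by Sherman \cite[Appendix B]{Sherman}, who adapted a technique of Schofield following a suggestion of Belkale. Sherman's proof, of which Berline, Vergne and Walter \cite{BVW} give a full account, is the simplest one we know and the closest to ours.

We keep the outline of that proof. As in \cite{Belkale}, (A) is turned into a transversality question in a tangent space $\Hom(V,Q)$, where $Q=W/V$. As in \cite{Schofield,Sherman}, the induction replaces $V$ by the kernel $S$ of a common tangent vector $\phi:V\to Q$. The difficulty is to justify this replacement. One needs to know that the failure of transversality is the same for $S$ as for $V$, and that the flags induced on $S$ are generic jointly with those on $Q$. In \cite{Sherman,BVW} these facts are obtained by building parameter spaces of flags, maps and kernels, proving them irreducible, and computing their dimensions. We argue as follows instead.

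\begin{enumerate}
\item We use conormal spaces, and replace the flags on $Q$ by an unconstrained list $q$ of covectors. Transversality becomes the injectivity of a matrix which is \emph{linear} in $q$. The first fact then follows in a few lines by differentiating in $q$, and it holds for every $\phi$ (Lemma \ref{kernel}).
\item We do not prove that the flags on $S$ are generic. We make them so, by moving each flag on $V$ by its own element $g_j\in\GL(S)\subseteq\GL(V)$. Since $\phi g_j=\phi$, this disturbs neither $\phi$ nor $S$.
\end{enumerate}

The statement proved by induction (Theorem \ref{rank}) concerns subspaces and not Schubert classes, so there is also no need to verify Horn inequalities for a smaller problem. The whole of the difficult implication is contained in the short Section \ref{proofrank}.

The fact about matrices of maximal rank used in (1) is classical and goes back at least to Flanders \cite{Flanders}. The use of a Levi subgroup to vary induced flags appears in \cite[Lemma 2.5]{Belkale}; the point of (2) is to do it while fixing $\phi$. Our treatment of (C) is a variant of Belkale's Harder--Narasimhan argument \cite[\S6]{Belkale}. The last section, which is not needed for Theorem \ref{main}, recovers the filtration theorem and the saturation theorem of \cite{Belkale}.

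\subsection{Notation}
\begin{itemize}
\item Vector spaces are finite dimensional over an algebraically closed field. The Chow ring of $\Gr(r,n)$, with its Schubert basis, does not depend on the field and agrees with integral cohomology over $\mathbb C$ (see \cite[\S14.7]{int}). We therefore work over $\mathbb C$ in Propositions \ref{kleiman} and \ref{tangent} and in the proof of Theorem \ref{main}. The linear algebra is valid in any characteristic.
\item $\Fl(W)$ is the variety of complete flags on $W$. A point of $\Fl(W)^s$ is written $\me=(E^1_\bullet,\dots,E^s_\bullet)$, and similarly for other letters.
\item ``Open'' and ``closed'' refer to the Zariski topology, and ``generic'' means lying in a suitable nonempty open set. We often use that finitely many nonempty open subsets of an irreducible variety have a common point.
\end{itemize}

\section{Preliminaries from Schubert calculus}

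The \emph{position} of a subspace $V\subseteq W$ with respect to $E_\bullet$ is the set $I$ of all $i$ with $V\cap E_i\neq V\cap E_{i-1}$. Thus $\dim(V\cap E_c)=|I\cap[c]|$. The subspaces in position $I$ form the Schubert cell $\Omega^o_I(E_\bullet)$. It is smooth, and its complement in $\Omega_I(E_\bullet)$ is a union of cells of smaller dimension. For $s$-tuples we put $\Omega^o_{\mi}(\me)=\bigcap_j\Omega^o_{I^j}(E^j_\bullet)$, and say that the points of this set have position $\mi$ with respect to $\me$.

\begin{proposition}\label{kleiman}
Over $\mathbb C$, the following hold for generic $\me\in\Fl(W)^s$ and all $r$ and $\mi$.
\begin{enumerate}
\item The cells $\Omega^o_{I^j}(E^j_\bullet)$ meet transversally at every point of $\Omega^o_{\mi}(\me)$.
\item $\prod_j\omega_{I^j}\neq0$ if and only if $\Omega^o_{\mi}(\me)\neq\emptyset$.
\item If $\Omega^o_{\mi}(\me)$ is a single point, then $\prod_j\omega_{I^j}$ is the class of a point.
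\end{enumerate}
\end{proposition}

\begin{proof}
Kleiman's theorem \cite{Kleiman} says that generic translates of smooth locally closed subvarieties of a homogeneous variety have an intersection which is empty or of pure expected dimension, and which in characteristic zero is transverse. Apply it to each of the finitely many $s$-tuples of cells. This gives (1). It also shows that the complement of $\Omega^o_{\mi}(\me)$ in $\bigcap_j\Omega_{I^j}(E^j_\bullet)$ has less than the expected dimension, and so contains no component. Hence $\prod_j\omega_{I^j}$ is the sum of the classes of the components of the closure of $\Omega^o_{\mi}(\me)$. Each component has positive degree in the Pl\"ucker embedding, and (2) and (3) follow.
\end{proof}

\section{Conormal spaces and intersection theory}

In this section we express both condition (A) and the inequalities in terms of one linear map. Fix a vector space $Q$ of dimension $m$. The index $j$ runs over $[s]$ and the index $b$ over $[m]$.

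\begin{definition}
A \emph{system} $U=(U^j_b)$ on a vector space $V$ consists of $s$ chains of subspaces
$$U^j_1\subseteq U^j_2\subseteq\dots\subseteq U^j_m\subseteq V.$$
Its \emph{type} is the list of the numbers $\dim V$ and $\dim U^j_b$. For $q=(q^j_b)\in(Q^*)^{sm}$ define
$$\Phi(U,q):\bigoplus_{j,b}U^j_b\longrightarrow V\otimes Q^*,\qquad (u^j_b)\longmapsto\sum_{j,b}u^j_b\otimes q^j_b.$$
Let $\nu(U)$ be the least value of $\dim\ker\Phi(U',q)$ over all $q$ and all systems $U'$ of the same type as $U$. For a subspace $S\subseteq V$ put
$$\delta_U(S)=\sum_{j,b}\dim(U^j_b\cap S)-m\dim S.$$
\end{definition}

The group $\GL(V)^s$ acts by $gU=(g_jU^j_b)$, and it is transitive on the systems on $V$ of a given type. A subspace $S$ carries the system $U\cap S=(U^j_b\cap S)$, and $\Phi(U\cap S,q)$ is a restriction of $\Phi(U,q)$, with target $S\otimes Q^*$. Therefore
\begin{equation}\label{index}
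\begin{split}
\delta_U(S)&=\dim\ker\Phi(U\cap S,q)-\dim\coker\Phi(U\cap S,q)\\
&\leq\dim\ker\Phi(U,q).
\end{split}
\end{equation}

\subsection{The system of a Schubert problem}
Let $\mi$ be as in Theorem \ref{main}, and take $\dim V=r$ and $m=n-r$. Write $[n]\smallsetminus I^j=\{c^j_1<\dots<c^j_m\}$. Counting the elements of $I^j$ below $c^j_b$, and those of its complement below $i^j_a$, we find
\begin{equation}\label{order}
a\leq c^j_b-b\iff i^j_a<c^j_b\iff b>i^j_a-a.
\end{equation}
For $\mf\in\Fl(V)^s$ let $U(\mf)$ be the system $U^j_b=F^j_{c^j_b-b}$. As $\mf$ varies we obtain all the systems on $V$ of one type. Put $\nu(\mi)=\nu(U(\mf))$.

Suppose that $S\in\Gr(d,V)$ has position $\mk$ with respect to $\mf$. Then $\dim(U^j_b\cap S)$ is the number of $a\in K^j$ satisfying \eqref{order}. For fixed $j$ and $a$, exactly $m+a-i^j_a$ values of $b$ satisfy \eqref{order}. Hence
\begin{equation}\label{horn}
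\delta_{U(\mf)}(S)=\sum_{j=1}^s\sum_{a\in K^j}(n-r+a-i^j_a)-d(n-r),
\end{equation}
which is the left side of $(\dagger^{\mi}_{\mk})$.

\subsection{The transversality criterion}
The next statement is the dual form of \cite[Proposition 2.3]{Belkale}.

\begin{proposition}\label{tangent}
Over $\mathbb C$, condition {\rm(A)} holds if and only if $\nu(\mi)=0$.
\end{proposition}

\begin{proof}
First consider one cell. Let $V\in\Omega^o_I(E_\bullet)$ and $Q=W/V$. Choose a basis $e_1,\dots,e_n$ of $W$ with $E_c=\langle e_1,\dots,e_c\rangle$ for all $c$ and $V=\langle e_i\mid i\in I\rangle$. The subspaces
$$\Bigl\langle e_i+\sum_{c\notin I}x_{ci}e_c\Bigm| i\in I\Bigr\rangle$$
form a chart of $\Gr(r,W)$ centered at $V$. By reduction to echelon form, the cell is given in this chart by the equations $x_{ci}=0$ for $i<c$. The cotangent space at $V$ is canonically $V\otimes Q^*$, with $dx_{ci}=e_i\otimes e_c^*$. By \eqref{order}, the conormal space of the cell is therefore
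$$\bigoplus_b F_{c_b-b}\otimes q_b,\qquad\text{where } F_a=\langle e_{i_1},\dots,e_{i_a}\rangle\text{ and } q_b=e^*_{c_b}.$$
Given $V\subseteq W$ and $I$, every flag $F_\bullet$ on $V$ and every basis $(q_b)$ of $Q^*$ arise from some $E_\bullet$ in this way: take the $e_{i_a}$ adapted to $F_\bullet$, and let the $e_{c_b}$ lift the basis of $Q$ dual to $(q_b)$.

Now $s$ cells through $V$ are transverse at $V$ exactly when the sum of their conormal spaces is direct, that is, when the corresponding map $\Phi(U(\mf),q)$ is injective. If (A) holds, Proposition \ref{kleiman} supplies a point of transverse intersection, so $\nu(\mi)=0$.

Conversely, suppose that some $\Phi(U(\mf),q)$ is injective. This is an open condition on $q$, so we may assume that $q^j_1,\dots,q^j_m$ is a basis of $Q^*$ for each $j$. We then obtain $\me\in\Fl(W)^s$ whose cells meet transversally at $V$. By the implicit function theorem, $\Omega^o_{\mi}(\me')\neq\emptyset$ for all $\me'$ in a Euclidean neighborhood of $\me$. Such a neighborhood is Zariski dense, so Proposition \ref{kleiman}(2) gives (A).
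\end{proof}

\section{Formulation of the rank theorem}

By \eqref{index}, a subspace with $\delta_U>0$ forces $\Phi$ to have a kernel. The following theorem says that generically such a subspace accounts for the entire kernel.

\begin{theorem}\label{rank}
For every system $U$ on $V$ there is a subspace $T\subseteq V$ with $\delta_U(T)\geq\nu(U)$.
\end{theorem}

Call a pair $(U,q)$ \emph{optimal} if $\dim\ker\Phi(U,q)=\nu(U)$. For fixed $U$, the $(g,q)$ for which $(gU,q)$ is optimal form a nonempty open subset of $\GL(V)^s\times(Q^*)^{sm}$. Indeed, this is the locus where the map $(u^j_b)\mapsto\sum g_ju^j_b\otimes q^j_b$ on $\bigoplus U^j_b$ has its largest rank. For an optimal pair, Theorem \ref{rank} and \eqref{index} give
\begin{equation}\label{formula}
\dim\ker\Phi(U,q)=\max_{T\subseteq V}\delta_U(T).
\end{equation}
This is the counterpart of Schofield's formula \cite[Theorem 5.4]{Schofield}, which we do not use.

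\begin{example}
Take $n=4$, $I^1=\{1,4\}$ and $I^2=\{2,3\}$, as in \cite[\S5.1]{Belkale}. With $L=F^1_1$, the two chains are $L\subseteq L$ and $0\subseteq V$. For generic $q$ the conormal spaces are $L\otimes Q^*$ and $V\otimes q^2_2$. They share the line $L\otimes q^2_2$, so $\nu(\mi)=1$. Correspondingly, $\delta_U(L)=1+1+0+1-2=1$.
\end{example}

\section{Proof of Theorem \ref{rank}}\label{proofrank}

We identify $\Hom(V,Q)$ with the dual of $V\otimes Q^*$. A map $\phi:V\to Q$ then annihilates the image of $\Phi(U,q)$ if and only if $q^j_b(\phi(U^j_b))=0$ for all $j$ and $b$. The following lemma takes the place of \cite[Proposition 3.1]{Sherman}.

\begin{lemma}\label{kernel}
Suppose that $(U,q)$ is optimal and that $\phi:V\to Q$ annihilates the image of $\Phi(U,q)$. Then $\ker\Phi(U,q)=\ker\Phi(U\cap\ker\phi,\,q)$.
\end{lemma}

\begin{proof}
Let $A=\Phi(U,q)$, let $u\in\ker A$, and let $Ax_1,\dots,Ax_k$ be a basis of $\im A$. Take any $p\in(Q^*)^{sm}$ and put $B=\Phi(U,p)$. By optimality, $A+tB=\Phi(U,q+tp)$ has rank at most $k$ for every scalar $t$. For $t\neq0$ we have $Bu=(A+tB)(u/t)$, so the $k+1$ vectors
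$$(A+tB)x_1,\ \dots,\ (A+tB)x_k,\ Bu$$
are linearly dependent. Dependence is a closed condition, so it holds at $t=0$ too. Thus $Bu\in\im A$, and pairing with $\phi$ gives $\sum_{j,b}p^j_b(\phi(u^j_b))=0$. Since $p$ is arbitrary, every $u^j_b$ lies in $\ker\phi$. This proves one inclusion, and the other is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
We use induction on $\dim V$. Put $\nu=\nu(U)$, and suppose for a contradiction that
\begin{enumerate}
\item[(a)] $\delta_U(T)<\nu$ for every subspace $T\subseteq V$.
\end{enumerate}
The set of $g\in\GL(V)^s$ for which $gU$ satisfies (a) is open. This is because the condition $\delta_{gU}(T)\geq\nu$ is closed on $\GL(V)^s\times\Gr(d,V)$ for each $d$, and $\Gr(d,V)$ is projective.

\smallskip\noindent\emph{Choice of $q$.}
For each type, the $q$ which form an optimal pair with some system of that type make up a nonempty open subset of $(Q^*)^{sm}$. There are only finitely many types on spaces of dimension at most $\dim V$. Fix $q$ in all the corresponding open sets. After replacing $U$ by $gU$ for generic $g\in\GL(V)^s$, we have both (a) and
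\begin{enumerate}
\item[(b)] $(U,q)$ is optimal.
\end{enumerate}

\smallskip\noindent\emph{Choice of $\phi$.}
By \eqref{index} and (b), the cokernel of $\Phi(U,q)$ has dimension $\nu-\delta_U(V)$, which is positive by (a). If $V=0$ this is already a contradiction. Otherwise fix a nonzero $\phi:V\to Q$ such that
\begin{enumerate}
\item[(c)] $q^j_b(\phi(U^j_b))=0$ for all $j$ and $b$,
\end{enumerate}
and let $S=\ker\phi\subsetneq V$.

\smallskip\noindent\emph{Moving the chains inside $S$.}
Embed $\GL(S)$ in $\GL(V)$ by letting it act trivially on a fixed complement of $S$. For $g\in\GL(S)^s$ we have $\phi g_j=\phi$, so $gU$ satisfies (c). It satisfies (a) and (b) for $g$ in an open subset of $\GL(S)^s$ which contains the identity. Moreover $(gU)\cap S=g(U\cap S)$ runs through all the systems on $S$ of one type. By the choice of $q$, it forms an optimal pair with $q$ for $g$ in a nonempty open subset of $\GL(S)^s$. After replacing $U$ by $gU$ for generic $g\in\GL(S)^s$, we therefore have (a), (b), (c) and
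\begin{enumerate}
\item[(d)] $(U\cap S,q)$ is optimal.
\end{enumerate}

Lemma \ref{kernel} now gives
$$\nu=\dim\ker\Phi(U,q)=\dim\ker\Phi(U\cap S,q)=\nu(U\cap S).$$
By induction there is a subspace $T\subseteq S$ with $\delta_{U\cap S}(T)\geq\nu$. Since $\delta_{U\cap S}(T)=\delta_U(T)$, this contradicts (a).
\end{proof}

\section{Proof of Theorem \ref{main}}

To reach condition (C), we need a maximizer of $\delta$ which is determined by its position.

\begin{lemma}\label{largest}
Let $\mf\in\Fl(V)^s$. Among the subspaces of $V$ which maximize $\delta=\delta_{U(\mf)}$ there is one, $T$, containing all the others. If $\mk$ is its position, then $\Omega^o_{\mk}(\mf)=\{T\}$.
\end{lemma}

\begin{proof}
For any subspaces $S$ and $T$, the inclusions $(U^j_b\cap S)+(U^j_b\cap T)\subseteq U^j_b\cap(S+T)$ give
$$\delta(S)+\delta(T)\leq\delta(S\cap T)+\delta(S+T).$$
So a sum of maximizers is a maximizer, and a maximizer $T$ of largest dimension contains all the others. Any subspace in the same position as $T$ has the same dimension and is a maximizer by \eqref{horn}. It therefore equals $T$.
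\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(A)$\Rightarrow$(B). By Proposition \ref{tangent}, some $\Phi(U(\mf),q)$ is injective. This is an open condition on $\mf$, so we may assume that $\mf\in\Fl(V)^s$ is also generic in the sense of Proposition \ref{kleiman}. If $\prod_j\omega_{K^j}\neq0$, there is then a subspace $S\in\Omega^o_{\mk}(\mf)$. By \eqref{index} we have $\delta_{U(\mf)}(S)\leq0$, and by \eqref{horn} this is $(\dagger^{\mi}_{\mk})$.

(B)$\Rightarrow$(C) is immediate.

(C)$\Rightarrow$(A). Take $\mf$ generic, and let $T$ and $\mk$ be as in Lemma \ref{largest}. If $T=0$, then $\delta(T)=0$. Otherwise $\prod_j\omega_{K^j}$ is the class of a point by Proposition \ref{kleiman}(3), so (C) and \eqref{horn} give $\delta(T)\leq0$. In both cases Theorem \ref{rank} yields $\nu(\mi)\leq\delta(T)\leq0$, and (A) follows from Proposition \ref{tangent}.
\end{proof}

\section{The filtration and saturation theorems}

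Belkale deduces (B)$\Rightarrow$(A) from a finer statement, valid in every characteristic \cite[Theorem 3.1]{Belkale}. It is a quick consequence of \eqref{formula}.

\begin{corollary}\label{filtration}
Let $\mi$ be as in Theorem \ref{main}. Let $V$ and $Q$ have dimensions $r$ and $n-r$ over any algebraically closed field, and let $(\mf,\mg)\in\Fl(V)^s\times\Fl(Q)^s$ be generic. For $S\subseteq V$ put
$$H(S)=\{\eta\in\Hom(S,Q)\mid\eta(S\cap F^j_a)\subseteq G^j_{i^j_a-a}\text{ for all }j,a\}.$$
Then there are subspaces $V=S_0\supsetneq\dots\supsetneq S_h=T$, with $h\geq 0$, having the following properties. Here $d$ and $\mk$ denote the dimension and position of $T$.
\begin{enumerate}
\item[(i)] $\sum_j\codim\omega_{K^j}=d(r-d)$.
\item[(ii)] For $0\leq l<h$, the space $S_{l+1}$ is the kernel of an element of $H(S_l)$.
\item[(iii)] $\dim H(V)$ is the sum of $r(n-r)-\sum_j\codim\omega_{I^j}$ and the left side of $(\dagger^{\mi}_{\mk})$.
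\end{enumerate}
\end{corollary}

\begin{proof}
An $s$-tuple $q$ of bases of $Q^*$ defines flags $G^j_l=\bigcap_{b>l}\ker q^j_b$. The morphism $(\mf,q)\mapsto(\mf,\mg)$ is surjective, so a generic $(\mf,\mg)$ comes from an optimal pair $(U,q)$ with $U=U(\mf)$. By \eqref{order}, $\eta\in H(S)$ means that $q^j_b(\eta(U^j_b\cap S))=0$ for all $j$ and $b$. So $H(S)$ is dual to $\coker\Phi(U\cap S,q)$.

Let $T$ be as in Lemma \ref{largest}. By Kleiman's theorem the intersection $\Omega^o_{\mk}(\mf)=\{T\}$ has the expected dimension, which is (i). For $S\supseteq T$, \eqref{index} and \eqref{formula} give
$$\delta(T)\leq\dim\ker\Phi(U\cap S,q)\leq\dim\ker\Phi(U,q)=\delta(T),$$
and hence $\dim H(S)=\delta(T)-\delta(S)$. The case $S=V$ is (iii), by \eqref{horn}. We also get $H(T)=0$, and $H(S)\neq0$ for $S\supsetneq T$. For such $S$, a nonzero $\eta\in H(S)$ restricts to an element of $H(T)$, so $T\subseteq\ker\eta\subsetneq S$. Starting from $V$ and taking such kernels repeatedly, we arrive at $T$. This proves (ii).
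\end{proof}

Finally we recall from \cite[\S7]{Belkale} how saturation follows. Write $V_\lambda$ for the irreducible polynomial representation of $\GL(r,\mathbb C)$ with highest weight $\lambda$.

\begin{corollary}
Let $\lambda^1,\dots,\lambda^s$ be partitions with at most $r$ parts, and let $N$ and $\ell$ be positive integers. Then $\bigotimes_jV_{\lambda^j}$ contains some $V_\mu$ with $\mu_1\leq\ell$ if and only if $\bigotimes_jV_{N\lambda^j}$ contains some $V_\mu$ with $\mu_1\leq N\ell$.
\end{corollary}

\begin{proof}
There is a ring homomorphism from the polynomial representation ring to $H^*(\Gr(r,r+\ell))$ which sends $V_\lambda$ to $0$ if $\lambda_1>\ell$, and otherwise to $\omega_I$ with $i_a=\ell+a-\lambda_a$ \cite[\S9.4]{young}. So both conditions fail if some $\lambda^j_1>\ell$. In the remaining case the first condition is (A), and the inequalities in (B) read $\sum_j\sum_{a\in K^j}\lambda^j_a\leq d\ell$. They are indexed by a set depending only on $r$ and $s$, and are unaffected when $\ell$ and the $\lambda^j$ are multiplied by $N$.
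\end{proof}

\end{document}
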